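\documentclass[10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\FO}{\mathrm{FO}}
\newcommand{\Uone}{\mathrm{U}_1}
\newcommand{\Uc}{\mathrm{U}_1^{\#}}
\newcommand{\WFOMC}{\mathrm{WFOMC}}
\newcommand{\PTIME}{\mathrm{PTIME}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Wit}{\mathit{Wit}}

\begin{document}

\title{Weighted model counting beyond two-variable logic\\ by a single congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuusisto and Lutz proved that symmetric weighted first-order model counting
is in polynomial time for two extensions of two-variable logic $\FO^2$:
the extension by a functionality axiom, and the uniform one-dimensional
fragment $\Uone$. We give one short, self-contained proof of both theorems.
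The test whether an element has exactly $k$ witnesses is replaced by a sum
of $k+1$ exponentials that is correct modulo a large integer. The
distributive law then turns the model count into the remainder of an
explicit expression of polynomial size. The same proof covers two-variable
logic with counting and, more generally, $\Uone$ with quantifiers that count
tuples.
\end{abstract}

\section{Introduction}

In symmetric weighted first-order model counting, each relation symbol $R$
comes with two rational numbers $w(R)$ and $\bar w(R)$. A finite model is
charged a factor $w(R)$ for every tuple in $R$ and a factor $\bar w(R)$ for
every tuple outside $R$. The task is to compute
$\WFOMC(\varphi,n,w,\bar w)$, the total weight of the models of a sentence
$\varphi$ on a given set of $n$ elements. We consider data complexity, so
the sentence and the weights are fixed and $n$ is given in unary.

The problem is in polynomial time for all sentences of two-variable logic
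$\FO^2$ \cite{vdb,skolem}, whereas three variables suffice for
$\#\mathrm{P}_1$-hardness \cite{beame}. Kuusisto and Lutz \cite{kl}
established two tractability theorems beyond $\FO^2$, with unrelated proofs.
The first allows a \emph{functionality axiom}
$\forall x\exists^{=1}y\,\psi(x,y)$. Its proof partitions models into blocks
and cells and counts, case by case, the functions and matchings that can
join them. The second concerns the \emph{uniform one-dimensional fragment}
$\Uone$ \cite{hella,kieronski}, which has any number of variables and
relations of any arity. Its proof gives a product formula for the universal
sentences of a subfragment $\mathrm{SU}_1$. It reaches that case by a
translation between the two fragments, preceded and followed by a round of
normalization and Skolemization.

The first theorem has since been reproved and extended to $\mathrm{C}^2$,
two-variable logic with counting quantifiers. The simplest argument known to
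us is that of Ku\v{z}elka \cite{kuzelka}. It trades functionality for
totality and a cardinality constraint, removes the constraint by Lagrange
interpolation, removes existential quantifiers by Skolemization, and ends
with the algorithm for universal $\FO^2$-sentences. Other counting
quantifiers require further reductions, which were improved in \cite{toth}.
Malhotra and Serafini \cite{malhotra} obtain closed formulae, again through
cardinality constraints. Recently, Sun et al.\ \cite{sun} and Zou et al.\
\cite{zou} have avoided these reductions by dynamic programs that track the
witnesses of each element while a model is being built. All of this work
concerns two variables. For $\Uone$, we know of no proof other than the
original one.

In this paper we derive both theorems from one formula. It rests on two
observations. Firstly, whether a number $d$ equals a fixed $k$ can be
tested, modulo any integer $B$, by a linear combination of
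$0^d,B^d,\dots,(kB)^d$. Applied to the number of witnesses of each element,
this handles universal, existential and counting quantifiers at once.
Secondly, once the 1-types are fixed, whether a tuple is a witness depends
only on the facts that span a single set of elements. A weight that is
exponential in the numbers of witnesses therefore factorizes over these
sets. No Skolem predicates, cardinality constraints, interpolation or
recursion over partial models are needed, and $\mathrm{SU}_1$ does not
appear. We assume no earlier result on model counting, not even the one for
$\FO^2$.

Several ingredients are borrowed. The normal form is Scott's, and summing
over the multiplicities of 1-types is the standard method for $\FO^2$
\cite{vdb,beame}, used for $\mathrm{SU}_1$ in \cite{kl}. For $k=0$, our test
gives the cancellation that underlies the Skolemization of \cite{skolem}.
For $k=1$, it is an element-by-element form of Ku\v{z}elka's observation
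that functions are the smallest total relations. Extracting a coefficient
by a finite difference is familiar from the theory of border rank
\cite{bcs}, and reading it off a large integer is Kronecker's device. What
we believe to be new is the use of one such test for all the quantifiers,
together with a factorization that applies to $\Uone$ directly.

\section{Preliminaries}

We write $[m]$ for $\{1,\dots,m\}$, identify the integer $n\geq 1$ with the
domain $\{0,\dots,n-1\}$, and put $0^0=1$. Vocabularies are finite and
relational, and may contain nullary symbols. Identity, $\top$ and $\bot$ are
part of the logic.

Let $\eta$ be a vocabulary and $w,\bar w:\eta\to\mathbb{Q}$. A \emph{fact}
is an expression $Ru_1\dots u_s$ with $R\in\eta$ of arity $s$ and
$u_1,\dots,u_s\in n$. Its \emph{span} is $\{u_1,\dots,u_s\}$. If $\gamma$
assigns truth values to some facts, its \emph{weight} $W(\gamma)$ is the
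product with a factor $w(R)$ for each true $R$-fact and a factor $\bar w(R)$
for each false one. A \emph{model} assigns truth values to all facts. For a
sentence $\varphi$ with symbols from $\eta$,
\[
\WFOMC(\varphi,n,w,\bar w):=\sum_{\M\models\varphi}W(\M).
\]
We say that $\WFOMC$ is in $\PTIME$ for $\varphi$ if, for all fixed $\eta$,
$w$ and $\bar w$, this number can be computed in time polynomial in $n$.

For a set $Y$ of variables, a \emph{$Y$-atom} is a relational atom whose set
of variables is exactly $Y$. Thus $Rxyx$ is an $\{x,y\}$-atom, while $x=y$
is not. We work with the logic $\Uc$, whose formulae are generated by the
following rules.
\begin{enumerate}
\item
$\top$, $\bot$, all identities and all $Y$-atoms with $|Y|\leq 1$ are
formulae.
\item
Boolean combinations of formulae are formulae.
\item
Let $\psi$ be a Boolean combination of formulae and $Y$-atoms, for a single
set $Y$. Let $\bar y$ be a nonempty tuple of distinct variables that
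includes all free variables of $\psi$ except at most one. Then
$\exists^{=k}\bar y\,\psi$ is a formula for each $k\in\mathbb{N}$.
\end{enumerate}
The formula $\exists^{=k}\bar y\,\psi$ says that exactly $k$ tuples satisfy
$\psi$. The fragment $\Uone$ is generated by the same rules with the
ordinary block $\exists\bar y$ in place of $\exists^{=k}\bar y$.

\subsection{A normal form}

A \emph{witness condition} is a sentence
\[
\forall x\,\bigl(\lambda(x)\leftrightarrow
\exists^{=k}\bar y\,\psi(x,\bar y)\bigr),
\]
where $\lambda(x)$ is $\top$, $\bot$ or an atom $Px$, the formula $\psi$ is
quantifier-free, and all relational atoms of $\psi$ with more than one
variable have the same set of variables.

\begin{lemma}\label{normal}
To show that $\WFOMC$ is in $\PTIME$ for all sentences of $\Uc$, it suffices
to treat conjunctions of witness conditions, with integer weights and
without nullary symbols.
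\end{lemma}

\begin{proof}
Take an innermost quantified subformula $\chi$ of the given sentence. If
$\chi$ has a free variable $x$, replace $\chi$ by $Px$ for a fresh unary $P$
and add the conjunct $\forall x(Px\leftrightarrow\chi)$. Otherwise replace
it by a fresh nullary $P$ and add $\forall x(P\leftrightarrow\chi)$, with
$x$ a new variable. Put $w(P)=\bar w(P)=1$. The new conjunct determines $P$,
so the count is unchanged. Repeat this until only a Boolean combination of
nullary atoms is left of the original sentence.

Now sum over the constantly many truth assignments to the nullary symbols
that satisfy this combination. Each contributes its own weight times the
count for the added conjuncts, in which the nullary symbols are replaced by
$\top$ or $\bot$. By rule~3, these conjuncts are witness conditions.
Finally, multiplying all weights by a common denominator $q$ multiplies the
count by $q^N$, where the number $N$ of facts is polynomial in $n$.
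\end{proof}

Until the end of Section~\ref{counting}, we fix a vocabulary $\eta$ without
nullary symbols, integer weights $w,\bar w$, and a conjunction of witness
conditions
\[
\Phi\ :=\ \bigwedge_{i\in[m]}\forall x\,\bigl(\lambda_i(x)\leftrightarrow
\exists^{=k_i}\bar y_i\,\psi_i(x,\bar y_i)\bigr).
\]
Let $Y_i$ be the common set of variables of those relational atoms of
$\psi_i$ that have more than one variable, or $\emptyset$ if there are none.
Let $r$ bound the arities in $\eta$, so that $|Y_i|\leq r$.

\subsection{Types, tables and witnesses}

A \emph{1-type} $\tau$ assigns a truth value to $Rx\dots x$ for each
$R\in\eta$, and its weight $W(\tau)$ is defined as for facts. Let
$\mathcal{S}$ be the family of subsets of $n$ with at most $r$ elements. For
$S\in\mathcal{S}$ with $|S|\geq 2$, a \emph{table on $S$} assigns truth
values to the facts with span exactly $S$. For $|S|\leq 1$, the only table
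on $S$ is the empty assignment, of weight $1$. The number of tables on a set
is bounded independently of $n$. A model amounts to a free choice of a
1-type for each element and a table on each $S\in\mathcal{S}$, and its
weight is the product of their weights.

Consider triples $(i,u,\bar v)$ where $i\in[m]$ and $u,\bar v$ are values
for $x,\bar y_i$. Such a triple is a \emph{witness} in $\M$ if
$\M\models\psi_i(u,\bar v)$. Let $d_i^{\M}(u)$ be the number of witnesses
that begin with $i,u$. Then $\M\models\Phi$ iff, for all $i$ and $u$,
\begin{equation}\label{condition}
\M\models\lambda_i(u)\quad\Longleftrightarrow\quad d_i^{\M}(u)=k_i.
\end{equation}

The \emph{support} of $(i,u,\bar v)$ is the set of values that the triple
gives to the variables in $Y_i$. It belongs to $\mathcal{S}$ and need not
contain $u$. Every relational atom of $\psi_i(u,\bar v)$ spans either one
element or the support. Hence \emph{whether a triple is a witness is
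determined by the 1-types and the table on its support}. Given an assignment
$\alpha$ of 1-types to all elements and a table $\beta$ on $S$, we may
therefore define $\Wit(\alpha,S,\beta)$ as the set of triples with support
$S$ that $\alpha$ and $\beta$ make witnesses. It can be listed in polynomial
time by trying all triples.

\section{Counting for $\Uc$}\label{counting}

\subsection{The strategy in an example}

Suppose we wish to count the graphs on $n$ in which all degrees are $1$. For
an integer $B\geq 2$, the number $(B^d-0^d)/B$ is $0$ for $d=0$, is $1$ for
$d=1$, and is a multiple of $B$ for larger $d$. Modulo $B$, the desired
count is thus the following sum over \emph{all} graphs on $n$:
\begin{align*}
\sum_{\text{graphs}}\ \prod_{u\in n}\frac{B^{\deg u}-0^{\deg u}}{B}
&=B^{-n}\sum_{z\in\{0,B\}^n}(-1)^{|\{u\,:\,z_u=0\}|}\prod_{u<v}(1+z_uz_v)\\
&=B^{-n}\sum_{p=0}^n(-1)^{n-p}\binom{n}{p}(1+B^2)^{\binom{p}{2}}.
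\end{align*}
The first step chooses a base $z_u$ for each vertex and then sums over each
possible edge separately. The second groups the choices by the number $p$ of
bases equal to $B$. If $B$ exceeds the number of all graphs, the remainder
modulo $B$ is the exact answer. For $n=4$, the sum is
$3+16B^2+15B^4+6B^6+B^8$, and there are indeed three perfect matchings. The
general proof takes the same steps.

\subsection{The congruence and the product}

\begin{lemma}\label{congruence}
Let $k,d\in\mathbb{N}$ and let $B\geq 2$ be an integer. Then
\[
e_k(d):=\frac{1}{k!\,B^k}\sum_{j=0}^{k}(-1)^{k-j}\binom{k}{j}(jB)^d
\]
is an integer. Modulo $B$, it is $1$ if $d=k$ and $0$ otherwise.
\end{lemma}

\begin{proof}
By inclusion--exclusion, $\sum_j(-1)^{k-j}\binom{k}{j}j^d$ counts the
surjections $[d]\to[k]$. It thus equals $k!\,s(d,k)$, where $s(d,k)$ is the
number of partitions of $[d]$ into $k$ nonempty parts. So
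$e_k(d)=B^{d-k}s(d,k)$, which is $0$ for $d<k$, is $1$ for $d=k$, and is a
multiple of $B$ for $d>k$.
\end{proof}

The two theorems of \cite{kl} need only the cases $e_0(d)=0^d$ and
$e_1(d)=(B^d-0^d)/B$.

Let $\alpha$ assign 1-types to the elements of $n$, and let
$z=(z_{i,u})_{i\in[m],\,u\in n}$ be a family of integers. Define
\begin{equation}\label{defG}
G(\alpha,z):=\sum_{\M\text{ with 1-types }\alpha}W(\M)\,
\prod_{i,u}z_{i,u}^{\,d_i^{\M}(u)},
\end{equation}
where $\M$ is not required to satisfy $\Phi$.

\begin{lemma}\label{product}
With $\beta$ ranging over the tables on $S$, we have
\[
G(\alpha,z)=\prod_{u\in n}W(\alpha(u))\cdot\prod_{S\in\mathcal{S}}
\Bigl(\sum_{\beta}W(\beta)\prod_{(i,u,\bar v)\in\Wit(\alpha,S,\beta)}
z_{i,u}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\M$ have the 1-types $\alpha$ and the tables $\beta_S$. Its term in
\eqref{defG} is $W(\M)$ times one factor $z_{i,u}$ for each witness
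$(i,u,\bar v)$. Sorting the witnesses by their supports, we write this term
as
\[
\prod_{u\in n}W(\alpha(u))\cdot\prod_{S\in\mathcal{S}}
\Bigl(W(\beta_S)\prod_{(i,u,\bar v)\in\Wit(\alpha,S,\beta_S)}z_{i,u}\Bigr).
\]
The tables $\beta_S$ are chosen independently, so the distributive law gives
the claim.
\end{proof}

\subsection{The counting formula}

\begin{theorem}\label{main}
$\WFOMC$ is in $\PTIME$ for every sentence of $\Uc$.
\end{theorem}

\begin{proof}
By Lemma~\ref{normal}, it is enough to compute
$X:=\WFOMC(\Phi,n,w,\bar w)$. This is an integer of absolute value at most
\[
b:=\prod_{R\in\eta}\bigl(|w(R)|+|\bar w(R)|\bigr)^{n^{\mathrm{arity}(R)}}.
\]
Hence $X$ can be recovered from its residue modulo $B:=2b+2$, a number with
polynomially many digits.

For $i\in[m]$ and a 1-type $\tau$, put
\[
h_{i,\tau}(d):=
\begin{cases}
e_{k_i}(d)&\text{if $\tau$ makes $\lambda_i$ true},\\
1^d-e_{k_i}(d)&\text{otherwise}.
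\end{cases}
\]
Suppose $\M$ has the 1-types $\alpha$. By Lemma~\ref{congruence}, the
integer $h_{i,\alpha(u)}(d_i^{\M}(u))$ is $1$ modulo $B$ if
\eqref{condition} holds for $i$ and $u$, and is $0$ modulo $B$ otherwise.
Therefore $X$ is congruent modulo $B$ to the integer
\[
F:=\sum_{\alpha}\ \sum_{\M\text{ with 1-types }\alpha}W(\M)\,
\prod_{i,u}h_{i,\alpha(u)}\bigl(d_i^{\M}(u)\bigr),
\]
and it remains to compute $F$.

Let $k$ bound all $k_i$, and let $Z:=\{1\}\cup\{0,B,2B,\dots,kB\}$. By
definition, $h_{i,\tau}(d)=\sum_{t\in Z}a_{i,\tau}(t)\,t^d$ with explicit
rational coefficients $a_{i,\tau}(t)$ that do not depend on $d$. Multiplying
out the product in $F$ means choosing a base $z_{i,u}\in Z$ for all $i$ and
$u$. This gives
\[
F=\sum_{\alpha,z}T(\alpha,z),\qquad\text{where }\
T(\alpha,z):=G(\alpha,z)\prod_{i,u}a_{i,\alpha(u)}(z_{i,u}).
\]

View a pair $(\alpha,z)$ as a colouring of $n$ that gives $u$ the colour
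$(\alpha(u),z_{1,u},\dots,z_{m,u})$. The number of available colours is
$\ell:=2^{|\eta|}(k+2)^m$, which does not depend on $n$. Isomorphisms of
models preserve weights, 1-types and numbers of witnesses. So, by
\eqref{defG}, permuting the domain does not change $T(\alpha,z)$, and this
value depends only on how often each colour is used. Let
$T(n_1,\dots,n_\ell)$ be its value on the colouring that gives the first
colour to the first $n_1$ elements, the second colour to the next $n_2$, and
so on. Then
\begin{equation}\label{formula}
F=\sum_{n_1+\dots+n_\ell=n}\binom{n}{n_1,\dots,n_\ell}\,T(n_1,\dots,n_\ell).
\end{equation}

With Lemma~\ref{product} substituted for $G$, the right-hand side is an
expression of constant depth. Each of its sums and products has polynomially
many terms, which can be listed in polynomial time, and the innermost terms
are fractions of polynomial length. Adding or multiplying polynomially many
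such fractions takes polynomial time and yields a fraction of polynomial
length. Thus $F$, and with it $X$, is computable in polynomial time.
\end{proof}

\section{Counting for $\FO^2$ with functionality and for $\Uone$}

The two theorems of Kuusisto and Lutz are special cases of
Theorem~\ref{main}.

\begin{theorem}\label{both}
$\WFOMC$ is in $\PTIME$ for
\begin{enumerate}
\item
every sentence $\varphi\wedge\forall x\exists^{=1}y\,\psi(x,y)$ with
$\varphi$ and $\psi$ in $\FO^2$, and
\item
every sentence of $\Uone$.
\end{enumerate}
\end{theorem}

\begin{proof}
Rewrite each block $\exists\bar y\,\chi$ as $\neg\exists^{=0}\bar y\,\chi$,
and each block $\forall\bar y\,\chi$ as $\exists^{=0}\bar y\,\neg\chi$. This
turns a sentence of $\Uone$ into one of $\Uc$.

In the first case, we obtain a sentence in the variables $x,y$ whose
quantifiers all have the form $\exists^{=k}$. By induction, each of its
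subformulae is a Boolean combination of $\{x,y\}$-atoms and $\Uc$-formulae.
Indeed, quantifying $x$ or $y$ leaves at most one variable free, so rule~3
applies with $Y=\{x,y\}$. A sentence has no $\{x,y\}$-atom outside its
quantifiers, and so it belongs to $\Uc$.
\end{proof}

The proof allows identity and relation symbols of every arity in both cases.
It also gives Ku\v{z}elka's theorem for all of $\mathrm{C}^2$
\cite{kuzelka}, since $\exists^{\leq k}$ and $\exists^{\geq k}$ are Boolean
combinations of quantifiers $\exists^{=j}$.

\section{Conclusions}

Each of the two restrictions that define $\Uone$ accounts for one step of
the proof. Uniformity gives every witness a single support, and hence the
product in Lemma~\ref{product}. One-dimensionality attaches the bases
$z_{i,u}$ to single elements, so that they can be grouped by multiplicity in
\eqref{formula}. The latter step would fail for an axiom such as
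$\forall x\forall y\exists^{=1}z\,Rxyz$, which needs a base for every pair.
Accordingly, $\Uc$ counts whole tuples, and we make no claim about the
counting extension of $\Uone$ in \cite{kieronski}, where the quantifiers
within a block may count separately. We have not tried to optimize the
degree of the polynomial, nor revisited the hardness results for prefix
classes in \cite{kl}.

\begin{thebibliography}{12}

\bibitem{beame}
Paul Beame, Guy Van den Broeck, Eric Gribkoff, and Dan Suciu.
\newblock Symmetric weighted first-order model counting.
\newblock In {\em Principles of Database Systems (PODS)}, pages 313--328,
2015.

\bibitem{bcs}
Peter B\"urgisser, Michael Clausen, and M.~Amin Shokrollahi.
\newblock {\em Algebraic Complexity Theory}.
\newblock Springer, 1997.

\bibitem{hella}
Lauri Hella and Antti Kuusisto.
\newblock One-dimensional fragment of first-order logic.
\newblock In {\em Advances in Modal Logic 10}, pages 274--293, 2014.

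\bibitem{kieronski}
Emanuel Kiero\'nski and Antti Kuusisto.
\newblock Complexity and expressivity of uniform one-dimensional fragment
with equality.
\newblock In {\em Mathematical Foundations of Computer Science (MFCS), Part
I}, pages 365--376, 2014.

\bibitem{kl}
Antti Kuusisto and Carsten Lutz.
\newblock Weighted model counting beyond two-variable logic.
\newblock In {\em Logic in Computer Science (LICS)}, 2018.
\newblock arXiv:1804.10185.

\bibitem{kuzelka}
Ond\v{r}ej Ku\v{z}elka.
\newblock Weighted first-order model counting in the two-variable fragment
with counting quantifiers.
\newblock {\em J. Artif. Intell. Res.}, 70:1281--1307, 2021.

\bibitem{malhotra}
Sagar Malhotra and Luciano Serafini.
\newblock Weighted model counting in $\mathrm{FO}^2$ with cardinality
constraints and counting quantifiers: A closed form formula.
\newblock In {\em AAAI Conference on Artificial Intelligence}, 2022.

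\bibitem{sun}
Shixin Sun, Astrid Klipfel, Ond\v{r}ej Ku\v{z}elka, Yuanhong Wang, and
Yi~Chang.
\newblock A fast model counting algorithm for two-variable logic with
counting and modulo counting quantifiers.
\newblock arXiv:2605.03391, 2026.

\bibitem{toth}
Jan T\'oth and Ond\v{r}ej Ku\v{z}elka.
\newblock Complexity of weighted first-order model counting in the
two-variable fragment with counting quantifiers: A bound to beat.
\newblock In {\em Principles of Knowledge Representation and Reasoning
(KR)}, 2024.

\bibitem{vdb}
Guy Van den Broeck.
\newblock On the completeness of first-order knowledge compilation for
lifted probabilistic inference.
\newblock In {\em Neural Information Processing Systems (NIPS)}, 2011.

\bibitem{skolem}
Guy Van den Broeck, Wannes Meert, and Adnan Darwiche.
\newblock Skolemization for weighted first-order model counting.
\newblock In {\em Principles of Knowledge Representation and Reasoning
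(KR)}, 2014.

\bibitem{zou}
Kuncheng Zou, V\'aclav K\r{u}la, Yuanhong Wang, Yuyi Wang, Yi~Chang, and
Ond\v{r}ej Ku\v{z}elka.
\newblock Practical lifted sampling for two-variable logic with counting
quantifiers.
\newblock arXiv:2612.16091, 2026.

\end{thebibliography}

\end{document}
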